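# Diagrammatic Algebra of Constrained Least Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyhedra have a complete calculus of string diagrams, and so do least-squares problems with equality constraints. We show that the union of the two calculi is incomplete, and that one further equation, $x^2=\min\{u^2 : -u\le x\le u\}$, makes it complete. This gives a finite axiomatisation of least-squares problems with linear inequality constraints. Up to an additive constant, these include all strictly convex quadratic programs.

## 1 Introduction

Optimisation problems are usually assembled from parts. Each part has a cost, shares some variables with its neighbours and keeps the others private. Connecting two parts means adding their costs and minimising over the shared variables. This operation goes back to Rockafellar [12], and it turns convex problems into arrows of a symmetric monoidal category [14]. Problems can therefore be written as string diagrams. One can then ask for a finite list of local rewrite rules that accounts for every equation and inequality between them.

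Such lists are known for linear relations [2, 8] and affine relations [7], and the affine calculus has been extended in two directions. Bonchi, Di Giorgio and Sobociński [5] add a generator $\ge$ and axiomatise polyhedra, which is enough to treat linear programming [6]. Stein, Zanasi, Piedeleu and Samuelson [15] add a quadratic cost and axiomatise least-squares problems with equality constraints.

Many problems need both generators. Examples are non-negative least squares, maximum-margin classification, constrained linear-quadratic control, and networks of resistors and diodes. To our knowledge, no complete axiomatisation of the combined language was known.

Neither of the two existing arguments applies directly. Without inequalities, eliminating the private variables leaves a single quadratic function. With inequalities, it leaves a piecewise-quadratic one [3]. Without costs, an inclusion of finitely generated cones is witnessed by a non-negative matrix. With costs, comparing two diagrams includes deciding whether a quadratic form is *copositive*, that is, non-negative on the non-negative orthant. Such a form need not be the sum of a positive semidefinite form and a form with non-negative coefficients [10]. One could reason by cases, as Boisseau and Piedeleu [4] do by adding unions of diagrams, but unions take us outside convex problems.

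In this paper we prove that no case analysis is needed. It suffices to add to polyhedral algebra a generator with cost $x^2$ and three equations:

$$0^2=0,\qquad (ax-by)^2+(bx+ay)^2=x^2+y^2\quad(a^2+b^2=1),\qquad \min_{-u\le x\le u}u^2=x^2 .$$

The first two belong to the quadratic calculus of [15]. The third, which we call the *fold*, is the only one that links costs to the order. Our main result, Theorem 15, says that whenever one diagram costs at least as much as another at every point, this can be derived from the axioms.

As a small illustration, let a current $x$ cross two parallel branches. Each branch contains a unit resistor and an ideal diode, and the diodes point in opposite directions. Putting $w=u+v$, the least dissipated power is

$$\min_{u,v\ge0,\ u-v=x}(u^2+v^2)\;=\;\min_{-w\le x\le w}\left(\tfrac12w^2+\tfrac12x^2\right)\;=\;\tfrac12x^2+\tfrac12x^2\;=\;x^2 .$$

The outer steps are rotations and the middle step is the fold. The network is thus equal to a single resistor, and we never asked which diode conducts.

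We fix the semantic domain in §2 and recall polyhedral algebra in §3. The main work is in §4, which treats homogeneous problems. It builds on an idea of [5]: polarity is a symmetry of the syntax, so every derivation has a dual. We use a finitely generated form to rewrite a diagram a small part of the way towards any cheaper one. Repeating this step never reaches the target, but it does reach the midpoint, and polarity supplies the other half of the derivation. In §5 we restore constants by homogenisation, again following [5], and show that the fold cannot be omitted. The longer proofs are in Appendix A.

## 2 Props of Cost Relations

An *ordered prop* is a strict symmetric monoidal category whose objects are the natural numbers and whose hom-sets are posets, with composition $;$ and monoidal product $\oplus$ monotone. A *theory* consists of generators and of inequalities between diagrams built from them. An equation counts as two inequalities.

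We write $c\sqsubseteq d$ if this follows from the axioms and the laws of symmetric monoidal categories by reflexivity, transitivity and monotonicity. No other rule is allowed. We write $c=d$ if $c\sqsubseteq d$ and $d\sqsubseteq c$.

**Definition 1.** In the ordered prop $\mathsf{Cost}$, arrows $n\to m$ are functions $\mathbb R^n\times\mathbb R^m\to[0,\infty]$, with

$$(f;g)(x,y)=\inf_w\big(f(x,w)+g(w,y)\big),\qquad (f\oplus g)\big((x,x'),(y,y')\big)=f(x,y)+g(x',y').$$

The order is given by $f\sqsubseteq g$ iff $f\ge g$ pointwise.

A relation is identified with the function that is $0$ on it and $\infty$ elsewhere. This gives the identities and symmetries, and $\sqsubseteq$ extends inclusion of relations.

**Definition 2.** The sub-prop $\mathsf{LS}$ of $\mathsf{Cost}$ consists of the functions

$$f(x,y)=\min\{\|z\|^2 : (x,y,z)\in P\},$$

where $P\subseteq\mathbb R^n\times\mathbb R^m\times\mathbb R^k$ is a polyhedron and $\min\emptyset=\infty$. The sub-prop $\mathsf{HLS}$ consists of those for which $P$ can be taken to be a polyhedral cone.

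Both classes are closed under composition, because intersections and projections of polyhedra are polyhedra. A convex quadratic polynomial that is bounded below on the whole space has the form $\|Aw+b\|^2+\text{const}$. Up to that constant, $\mathsf{LS}$ therefore contains the value function of every quadratic program with such an objective. This covers every strictly convex objective.

## 3 The Theory of Polyhedra

The theory $\mathbb{IH}^{\ge}$ of [5] has generators for copying, discarding, addition, zero and multiplication by a real scalar, their mirror images, and the relation $\ge$. The theory $\mathrm a\mathbb{IH}^{\ge}$ also has the constant $1$. Each has finitely many axiom schemes, with scalars as parameters. We use them only through the following result.

**Theorem 3 ([5]).** *The diagrams of $\mathbb{IH}^{\ge}$ denote exactly the polyhedral cones, and those of $\mathrm a\mathbb{IH}^{\ge}$ exactly the polyhedra. In both theories, $c\sqsubseteq d$ iff the relation denoted by $c$ is contained in the one denoted by $d$.*

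We therefore let a polyhedron, or a matrix, stand for any diagram that denotes it, and we use true inclusions freely. Wires can be bent in both theories. In any extension of them, it is thus enough to compare diagrams of type $n\to0$.

The *polar* of a polyhedral cone $C\colon n\to m$ is

$$C^\circ=\{(p,r) : \langle p,x\rangle\le\langle r,y\rangle\text{ for all }(x,y)\in C\}\colon n\to m .$$

By Farkas' lemma, $(\cdot)^\circ$ is an order-reversing involution that preserves $;$, $\oplus$, identities and symmetries. As in [5], it can therefore be computed one generator at a time. It sends copying to the mirror image of addition, and a scalar $t\ne0$ to $1/t$. It fixes orthogonal matrices.

The *homogenisation* of $P=\{w : Aw+b\ge0\}$ is the cone $P^H=\{(w,s): Aw+bs\ge0,\ s\ge0\}$.

## 4 The Theory of Homogeneous Least Squares

We add a generator $q\colon1\to0$ with semantics $[\![q]\!](x)=x^2$. Let $\mathsf{rot}_{a,b}$ be the matrix $\left(\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\right)$, and let $F=\{(x,u): -u\le x\le u\}$. The theory $\mathbb{IHQ}$ extends $\mathbb{IH}^{\ge}$ with $q$ and the following axioms.

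$$\mathsf{zero}\,;q=\mathrm{id}_0\tag{Q1}$$

$$\mathsf{rot}_{a,b}\,;(q\oplus q)=q\oplus q\qquad(a^2+b^2=1)\tag{Q2}$$

$$F\,;q=q\tag{Q3}$$

These are the three equations of the Introduction, so they are sound.

### 4.1 Normal form

We abbreviate "positive semidefinite" to PSD. Given a polyhedral cone $C\colon n\to d$ and a PSD form $Q(w)=\|Aw\|^2$, where $A$ has $k$ rows, we write

$$\langle\, Q(w)\mid (x,w)\in C\,\rangle\;:=\;C\,;A\,;q^{\oplus k}\colon n\to 0,$$

or $\langle Q\mid C\rangle$ for short. The letter $x$ always denotes the boundary variables, and all other variables are minimised over. We put $\mathsf{ls}(C)=\langle\,\|z\|^2\mid(x,z)\in C\,\rangle$.

**Lemma 4 (Normal Form).** *The following hold in $\mathbb{IHQ}$, for PSD forms $Q,Q'$.*

1. *$\langle Q\mid C\rangle$ does not depend on the choice of $A$.*
2. *Every diagram $n\to0$ equals $\mathsf{ls}(C)$ for some $C\colon n\to k$ with $k\geq 1$.*
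3. *If $L$ is linear and $(x,Lw)\in D$ for all $(x,w)\in C$, then $\langle Q\circ L\mid C\rangle\sqsubseteq\langle Q\mid D\rangle$. Equality holds if every point of $D$ arises in this way.*
4. *$\langle Q+Q'\mid C\rangle\sqsubseteq\langle Q\mid C\rangle$.*

*Proof.* (1) By (Q1) we may append zero rows to $A$. After doing so, any two matrices for $Q$ differ by an orthogonal matrix of determinant $1$. This is a product of rotations in coordinate planes, which (Q2) absorbs.

(2) Slide all occurrences of $q$ to the right. If there is none, insert one by (Q1).

(3) The hypothesis says that $C;L\subseteq D$, or that $C;L=D$.

(4) Since $F\subseteq\mathbb R\times\mathbb R_{\ge0}=\mathsf{discard};\mathsf{zero};F$, we have $q=F;q\sqsubseteq\mathsf{discard};\mathsf{zero};F;q=\mathsf{discard}$. So any square may be dropped. ∎

For $c,d\colon n\to0$ and $t>0$ we define three further diagrams.

- The *sum* $c+d$ copies $x$ and feeds it to $c\oplus d$.
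- The *infimal convolution* $c\,\square\,d$ splits $x$ as $x_1+x_2$ and feeds $(x_1,x_2)$ to $c\oplus d$.
- The *multiple* $tc$ feeds $\sqrt t\,x$ to $c$.

All three operations are monotone, and multiples distribute over sums. Since $C$ is a cone, $t\langle Q\mid C\rangle=\langle tQ\mid C\rangle$.

**Lemma 5.** *For $s,t>0$ we have $sc+tc=(s+t)c$.*

*Proof.* Let $c=\mathsf{ls}(C)$. Then $sc+tc=\langle\, s\|z_1\|^2+t\|z_2\|^2\mid(x,z_1),(x,z_2)\in C\,\rangle$. Taking $z_1=z_2$ gives $(s+t)c\sqsubseteq sc+tc$.

Conversely, put $z=(sz_1+tz_2)/(s+t)$. The cost equals $(s+t)\|z\|^2+\frac{st}{s+t}\|z_1-z_2\|^2$, and $(x,z)\in C$. Apply Lemma 4(4) and then Lemma 4(3). ∎

### 4.2 The polar operator

We extend the polar to all diagrams by setting $q^\circ=q$. Thus $\mathsf{ls}(C)^\circ=\mathsf{ls}(C^\circ)$.

**Proposition 6.** *Let $c,d\colon n\to0$.*

1. *We have $c^{\circ\circ}=c$. If $c\sqsubseteq d$, then $d^\circ\sqsubseteq c^\circ$.*
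2. *We have $(c+d)^\circ=c^\circ\,\square\,d^\circ$ and $(tc)^\circ=t^{-1}c^\circ$.*
3. *If $[\![c]\!]\ge[\![d]\!]$, then $[\![d^\circ]\!]\ge[\![c^\circ]\!]$.*

*Proof.* (1) Involutivity holds on generators. For the second claim it suffices to check the axioms. The polyhedral ones are covered by Theorem 3. Axioms (Q2) and (Q3) are their own polars, as $F^\circ=F$. For (Q1), note that $\mathsf{zero}^\circ$ is the full relation $0\to1$, so $\mathsf{zero}^\circ;F=\mathsf{zero};F$. Hence

$$\mathsf{zero}^\circ;q=\mathsf{zero}^\circ;F;q=\mathsf{zero};F;q=\mathrm{id}_0 .$$

(2) This follows from the polars of copying and of scalars.

(3) Let $c=\mathsf{ls}(C)$ and $\beta\ge0$. We claim that

$$[\![c^\circ]\!](p)\le\beta^2\iff\langle p,x\rangle\le\beta\|z\|\ \text{ for all }(x,z)\in C .$$

The forward implication is the Cauchy–Schwarz inequality. For the converse, the origin minimises the finite convex function $\beta\|z\|-\langle p,x\rangle$ over $C$. By the subgradient sum rule [12, Theorem 23.8], there is $r$ with $\|r\|\le\beta$ and $\langle r,z\rangle-\langle p,x\rangle\ge0$ on $C$. This means that $(p,r)\in C^\circ$.

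The right-hand side of the claim says that $\langle p,x\rangle\le\beta\sqrt{[\![c]\!](x)}$ wherever $[\![c]\!]$ is finite. If this condition holds for $d$, it holds for $c$. ∎

Say that $c$ *leans towards* $d$ if $c\sqsubseteq(1-\varepsilon)c+\varepsilon d$ for some $\varepsilon\in(0,1)$.

**Proposition 7 (Meeting Halfway).** *If $c$ leans towards $d$ and $d^\circ$ leans towards $c^\circ$, then $c\sqsubseteq d$.*

*Proof.* Substitute the first hypothesis into itself repeatedly and collect terms by Lemma 5. This gives $c\sqsubseteq\theta c+(1-\theta)d$ with $\theta=(1-\varepsilon)^N<\frac12$. With $a=\frac1{2(1-\theta)}\in(0,1)$ we obtain

$$c=(1-a)c+ac\sqsubseteq\tfrac12c+\tfrac12d .$$

In the same way $d^\circ\sqsubseteq\frac12c^\circ+\frac12d^\circ$. By Proposition 6, the polar of this inequality is $2c\,\square\,2d\sqsubseteq d$. Splitting $x$ as $\frac x2+\frac x2$ joins the two halves:

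$$c\;\sqsubseteq\;\tfrac12c+\tfrac12d\;\sqsubseteq\;2c\,\square\,2d\;\sqsubseteq\;d .\qquad∎$$

The middle step is the arithmetic–harmonic mean inequality, familiar from series and parallel connections [1].

### 4.3 Quadratic forms on the orthant

For PSD forms $Q,Q'$ in variables $\lambda$, we write $Q\Rightarrow Q'$ if

$$\langle\, Q(\lambda)\mid\lambda\ge0,\ x=\lambda\,\rangle\sqsubseteq\langle\, Q'(\lambda)\mid\lambda\ge0,\ x=\lambda\,\rangle .$$

Such a step can be used inside any diagram whose constraints include $\lambda\ge0$. The relation $\Rightarrow$ is a preorder, and it is preserved by sums and positive multiples. It is also preserved when the variables are replaced by linear forms with non-negative coefficients.

**Lemma 8.**

1. *Let $\alpha,\beta$ be linear forms with non-negative coefficients. If $Q$ and $Q+\alpha\beta$ are PSD, then $Q+\alpha\beta\Rightarrow Q$.*
2. *If $Q,Q'$ are positive definite and $Q-Q'$ has non-negative coefficients, then $Q\Rightarrow Q'$.*

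The proof is in Appendix A.1.

We now refine the finitely generated form of a cone. A *sample* is a finite list of points $\xi_i=(x_i,z_i,y_i)\in\mathbb R^n\times\mathbb R^k\times\mathbb R^l$, each with a variable $\lambda_i$. For any function $\varphi$ defined at these points, put $\overline\varphi=\sum_i\varphi(\xi_i)\lambda_i$. This is linear in $\lambda$ even when $\varphi$ is not linear. Write $\varphi^\pm=\max(\pm\varphi,0)$. For a finite set $\mathcal B$ of linear forms in $z$, define

$$Z=\|\overline z\|^2,\qquad Y=\|\overline y\|^2,\qquad \Pi_\ell=\overline{\ell^+}\cdot\overline{\ell^-}=\tfrac14\Big(\overline{|\ell|}^{\,2}-\overline\ell^{\,2}\Big),\qquad\Pi_{\mathcal B}=\sum_{\ell\in\mathcal B}\Pi_\ell .$$

The form $\Pi_{\mathcal B}$ is a penalty for combining sample points from opposite sides of a hyperplane $\ell=0$.

Given $\mathcal B$, we always fix $\kappa>0$ such that $\kappa\sum_{\ell\in\mathcal B}\ell(z)^2\le\|z\|^2$ for all $z$. Then $Z+\sum_\ell\kappa_\ell\Pi_\ell$ is PSD whenever $0\le\kappa_\ell\le\kappa$. Lowering one coefficient at a time, Lemma 8(1) gives

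$$Z+\kappa\Pi_{\mathcal B}\;\Rightarrow\; Z+\sum_{\ell\in\mathcal B}\kappa_\ell\Pi_\ell\;\Rightarrow\; Z.\tag{1}$$

The fold lets us introduce the penalty in the first place.

**Lemma 9 (Finitely Generated Form).** *Let $S\subseteq\mathbb R^n\times\mathbb R^k\times\mathbb R^l$ be a finite union of polyhedral cones whose projection to $(x,z)$ is the polyhedral cone $C$. For every $\mathcal B$ there is a sample in $S$ such that*

$$\mathsf{ls}(C)\sqsubseteq\langle\, Z+\kappa\Pi_{\mathcal B}\mid\lambda\ge0,\ x=\overline x\,\rangle .$$

*Proof.* Cut the cones of $S$ along the hyperplanes $\ell=0$ for $\ell\in\mathcal B$. Let the sample consist of generators of all the resulting closed pieces. Every $(x,z)\in C$ lifts to a point of one piece. So there is $\lambda\ge0$ with $x=\overline x$, $z=\overline z$ and $|\ell(z)|=\overline{|\ell|}$ for all $\ell\in\mathcal B$. Put $Q_0(z)=\|z\|^2-\frac\kappa4\sum_\ell\ell(z)^2$, which is PSD. Then

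$$\begin{aligned}\mathsf{ls}(C)&=\big\langle\, Q_0(z)+\tfrac\kappa4\textstyle\sum_\ell u_\ell^2\ \big|\ (x,z)\in C,\ u_\ell\ge|\ell(z)|\,\big\rangle\\&\sqsubseteq\big\langle\, Q_0(\overline z)+\tfrac\kappa4\textstyle\sum_\ell u_\ell^2\ \big|\ \lambda\ge0,\ x=\overline x,\ u_\ell\ge\overline{|\ell|}\,\big\rangle\\&=\big\langle\, Q_0(\overline z)+\tfrac\kappa4\textstyle\sum_\ell\overline{|\ell|}^{\,2}\ \big|\ \lambda\ge0,\ x=\overline x\,\big\rangle .\end{aligned}$$

The two equalities use (Q3). The middle step is an inclusion of polyhedral cones in the variables $(x,z,u)$. The last cost is $Z+\kappa\Pi_{\mathcal B}$. ∎

### 4.4 Completeness

We wish to exchange a little of the cost $Z$ for the cost $Y$. The next lemma will show that $Z-Y$ has non-negative coefficients once a large penalty is added. It is related to the simplicial partition test for copositivity of Bundfuss and Dür [9]. Here the form may have zeros, and we may cut only along hyperplanes in $z$.

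**Lemma 10 (Subdivision).** *Let $T\subseteq\mathbb R^k\times\mathbb R^l$ be a finite union of polyhedral cones on which $\|y\|\le\|z\|$. There is a finite set $\mathcal A$ of linear forms on $\mathbb R^k$ with the following property. If $(z,y),(z',y')\in T$ and $\ell(z)\ell(z')\ge0$ for all $\ell\in\mathcal A$, then $\langle y,y'\rangle\le\langle z,z'\rangle$.*

Non-negative coefficients are not enough by themselves, because every intermediate cost in a derivation must be PSD. We need some convexity in reserve.

Say that a PSD form $H$ *controls* a linear form $\alpha$ if $\alpha$ vanishes on the kernel of $H$. The controlled forms make up a vector space. Adding to $H$ a sufficiently small multiple of a quadratic expression in controlled forms leaves it PSD. Call a function on $\mathbb R^k$ *piecewise linear* if it is linear on each cone of a finite fan covering $\mathbb R^k$.

**Lemma 11 (Control).** *Let $\varphi_1,\dots,\varphi_N$ be piecewise-linear functions of $z$. There is a finite set $\mathcal B_0$ of linear forms with the following property. For every finite $\mathcal B\supseteq\mathcal B_0$ and every sample, some PSD form $H$ controls $\overline{\varphi_1},\dots,\overline{\varphi_N}$ and satisfies $Z+\kappa\Pi_{\mathcal B}\Rightarrow H\Rightarrow Z$.*

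These lemmas are proved in Appendices A.2 and A.3. In Appendix A.4 we combine them to reduce leaning to one comparison of quadratic forms. Call $C$ *rigid* if $x$ is a function of $z$ for $(x,z)\in C$.

**Proposition 12.** *Let $c=\mathsf{ls}(C)$ and $d=\mathsf{ls}(D)$ satisfy $[\![c]\!]\ge[\![d]\!]$. There are a positive definite form $W$ and a PSD form $W'$ such that:*

1. *$W-W'$ has non-negative coefficients;*
2. *if $C$ is rigid, then $W'$ is positive definite;*
3. *if $W\Rightarrow W'$, then $c$ leans towards $d$.*

We apply this proposition twice, first in the rigid case.

**Proposition 13 (Copositivity).** *If $Q$ is positive definite, $Q'$ is PSD and $Q\ge Q'$ on the non-negative orthant, then $Q\Rightarrow Q'$.*

*Proof.* Write $Q=\|A\lambda\|^2$ with $A$ invertible, and $Q'=\|B\lambda\|^2$. Let $C=\{(B\lambda,A\lambda):\lambda\ge0\}$, $c=\mathsf{ls}(C)$ and $d=\mathsf{ls}(\mathrm{id})$. Then $[\![c]\!]\ge[\![d]\!]$, and so $[\![d^\circ]\!]\ge[\![c^\circ]\!]$ by Proposition 6(3).

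The cones $C$ and $\mathrm{id}^\circ=\mathrm{id}$ are both rigid. By Proposition 12 and Lemma 8(2), $c$ leans towards $d$ and $d^\circ$ leans towards $c^\circ$. Hence $c\sqsubseteq d$ by Proposition 7.

Let $O$ be the diagram that constrains its inputs to be non-negative. Then

$$\langle\, Q\mid\lambda\ge0,\ x=\lambda\,\rangle\sqsubseteq O+(B;c)\sqsubseteq O+(B;d)=\langle\, Q'\mid\lambda\ge0,\ x=\lambda\,\rangle .\qquad∎$$

**Theorem 14 (Completeness).** *For all diagrams $c,d\colon n\to m$ of $\mathbb{IHQ}$, if $[\![c]\!]\ge[\![d]\!]$ then $c\sqsubseteq d$. Consequently $\mathbb{IHQ}\cong\mathsf{HLS}$.*

*Proof.* We may assume that $m=0$ and that $c,d$ are in normal form. The forms given by Proposition 12 satisfy $W\Rightarrow W'$ by Proposition 13, so $c$ leans towards $d$. By Proposition 6(3), the same argument shows that $d^\circ$ leans towards $c^\circ$. Proposition 7 gives $c\sqsubseteq d$.

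By Lemma 4(2) and Theorem 3, the diagrams denote exactly the arrows of $\mathsf{HLS}$. ∎

## 5 The Theory of Constrained Least Squares

Let $\mathrm a\mathbb{IHQ}$ be the extension of $\mathrm a\mathbb{IH}^{\ge}$ by $q$ and (Q1)–(Q3). It needs no axiom relating $q$ to the constant $1$.

**Theorem 15 (Completeness).** *For all diagrams $c,d\colon n\to m$ of $\mathrm a\mathbb{IHQ}$, we have $c\sqsubseteq d$ iff $[\![c]\!]\ge[\![d]\!]$.*

*Proof.* The axioms are sound, so suppose that $[\![c]\!]\ge[\![d]\!]$, with $m=0$. As in Lemma 4(2), write $c=P;q^{\oplus k}$ and $d=P';q^{\oplus k}$ for polyhedra $P,P'$. By (Q1) we may use the same $k$ for both. If $P$ is empty, then $P\subseteq P'$ and we are done.

Otherwise, regard $P^H$ and $P'^H$ as cones $n+1\to k$. We claim that for every $(x,s,z)\in P^H$ there is $(x,s,y)\in P'^H$ with $\|y\|\le\|z\|$.

For $s>0$ this is the hypothesis, rescaled. Since $P$ is non-empty, a point of $P^H$ with $s=0$ is a limit of points of $P^H$ with $s>0$. The corresponding vectors $y$ are bounded and $P'^H$ is closed, so any limit point of them proves the claim.

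Theorem 14 now gives $\mathsf{ls}(P^H)\sqsubseteq\mathsf{ls}(P'^H)$. Plugging the constant $1$ into the wire $s$ turns this into $c\sqsubseteq d$, by Theorem 3. ∎

The normal form $P;q^{\oplus k}$ also shows that the diagrams denote exactly the functions of Definition 2.

**Corollary 16.** *$\mathrm a\mathbb{IHQ}\cong\mathsf{LS}$ as ordered props.*

The two earlier calculi do not suffice on their own, however they are presented.

**Proposition 17 (Independence).** *Take as axioms all true inequalities between diagrams without $q$, and all true inequalities between diagrams without $\ge$. Then (Q3) is not derivable.*

*Proof.* Let every wire carry a pair $(x_1,x_2)$ of reals, and put $a=\frac{x_1+x_2}2$ and $b=\frac{x_1-x_2}2$. Impose each polyhedral generator separately on the first and on the second coordinates. Give $q$ the cost $a^2+2b^2$.

A diagram without $q$ now denotes the product of two copies of its usual polyhedron. So the first group of axioms holds.

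A diagram $c$ without $\ge$ now has value $[\![c]\!](a)+2[\![c_0]\!](b)$, where $c_0$ is obtained by replacing the constant $1$ with $0$. If $[\![c]\!]$ is identically $\infty$, so is this value. If $[\![c]\!]$ is finite at some $a_0$, then

$$[\![c_0]\!](b)=\lim_{t\to\infty}t^{-2}[\![c]\!](a_0+tb).$$

This is because the least-norm solution of a system of linear equations depends linearly on the right-hand side. So the second group of axioms holds too.

The diagram $F;q$ has the same value at $(1,1)$ and at $(1,-1)$, whereas $q$ has values $1$ and $2$ there. ∎

**Example 18 (Resistors and diodes).** Let wires carry currents. A resistance $\rho$ has cost $\rho x^2$, an ideal diode imposes $x\ge0$, a current source fixes $x$, and a junction conserves current. A network of these components is a diagram of $\mathrm a\mathbb{IHQ}$. It denotes the least dissipated power as a function of the terminal currents. By Theorem 15, any two networks with the same power function are provably equal.

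**Example 19 (Copositive matrices).** Let $M$ be a symmetric matrix, and choose $t>0$ with $M+tI$ positive definite. By soundness and Proposition 13, $M$ is copositive iff $\lambda^{\mathsf T}(M+tI)\lambda\Rightarrow t\|\lambda\|^2$. The axioms are therefore a complete proof system for copositivity. In particular they certify the Horn matrix [10], for which dropping squares and non-negative products is not enough.

## 6 Conclusions and Future Work

One equation describes the whole interaction between polyhedral constraints and sums of squares. The fold introduces a small penalty that does the work of a case distinction. Iteration compensates for the penalty being small, and polarity makes the resulting derivation finite.

Two questions remain. The first concerns objectives with a linear part that cannot be absorbed by completing the square, such as that of the lasso. These need a further generator, and we do not prove completeness for that extension.

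The second concerns the length of derivations. Lemma 10 uses compactness and Proposition 7 uses the Archimedean property, so our proof gives no explicit bound and does not cover arbitrary ordered fields. Since copositivity is coNP-complete [11], short derivations cannot be expected in general.

## A Proofs of Section 4

### A.1 Proof of Lemma 8

(1) If $\alpha$ and $\beta$ are linearly dependent, then $\alpha\beta$ is a square and Lemma 4(4) applies.

Otherwise, minimising $Q$ over the whole space with the values of $\alpha$ and $\beta$ fixed gives a PSD form $Q_1=a\alpha^2+2b\alpha\beta+e\beta^2$, and $Q-Q_1$ is PSD. The corresponding minimum of $Q+\alpha\beta$ is $Q_1+\alpha\beta$, which is also PSD. Hence $|b|$ and $|b+\frac12|$ are both at most $\sqrt{ae}$, and in particular $ae>0$.

Put $u=\sqrt a\,\alpha+\sqrt e\,\beta$ and $v=\sqrt a\,\alpha-\sqrt e\,\beta$. There are $0\le\theta<\theta'\le1$ with

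$$Q_1=\theta u^2+(1-\theta)v^2,\qquad Q_1+\alpha\beta=\theta'u^2+(1-\theta')v^2 .$$

On the orthant we have $(v,u)\in F$, so $u^2\Rightarrow v^2$ by Lemma 4(3) and (Q3). Multiply this by $\theta'-\theta$ and add the PSD form $Q-Q_1+\theta u^2+(1-\theta')v^2$.

(2) Subtract the monomials of $(Q-Q')/N$ from $Q$ one at a time, and repeat $N$ times. Every intermediate form lies within $O(1/N)$ of the segment from $Q$ to $Q'$. This segment is a compact set of positive definite forms, so for large $N$ all intermediate forms are positive definite. Part (1) then applies to each step. ∎

### A.2 Proof of the Subdivision Lemma

We use a standard fact [13, Theorem 2.14]: a piecewise-linear map between finite simplicial complexes is simplicial with respect to suitable subdivisions of both.

**Lemma 20.** *Let $T$ be as in Lemma 10, and let $\mathcal A$ be any finite set of linear forms on $\mathbb R^k$. There are a simplicial fan with support $T$ and a simplicial fan with support $\mathbb R^k$, called the base, with the following properties. The projection $(z,y)\mapsto z$ maps rays onto rays and cones onto cones. No form in $\mathcal A$ takes both signs on a cone of the base.*

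*Proof.* The set $T\cap\{\|z\|_\infty=1\}$ is a finite union of polytopes, and it meets every ray of $T$ exactly once. It projects to the boundary of the cube $[-1,1]^k$. Triangulate both sets, the latter compatibly with the hyperplanes of $\mathcal A$. Apply the cited fact and take cones. ∎

*Proof of Lemma 10.* Call $z,z'$ *unseparated* if $\ell(z)\ell(z')\ge0$ for all $\ell\in\mathcal A$. Suppose that a cone is defined by inequalities $\ell\ge0$ with $\ell\in\mathcal A$. If it contains the sum of two unseparated points, then it contains both points. We use this observation twice.

Take fans as in Lemma 20 for the empty set of forms. Call a cone of the fan on $T$ a *sheet* if the projection is injective on it. A sheet is the graph of a linear map over a cone of the base.

Every $(z,y)\in T$ is a convex combination of points on sheets that have the same $z$. To see this, write $(z,y)=\sum_vm_v\,(z_v,y_v)$ over the rays of one cone, with $\|z_v\|_\infty=1$. Put $M_r=\sum_{z_v=r}m_v$. For each $r$ with $M_r>0$, choose one $v(r)$ above $r$, taking $v$ with probability $m_v/M_r$. The point $\sum_rM_r\,(r,y_{v(r)})$ lies on a sheet above $z$, and its expectation is $(z,y)$.

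By bilinearity, it suffices to treat points on sheets. Put into $\mathcal A$ forms defining all cones of the base. Unseparated points then lie in a common cone $K$ of the base. The domains of their sheets meet $K$ in faces of $K$. It remains to prove the following claim, and to add to $\mathcal A$ forms defining the cones $K'$ that it provides, for each $K$ and each pair of sheets.

**Claim.** *Let $K$ be a pointed polyhedral cone with faces $G_1,G_2$. Let $L_1,L_2$ be linear maps with $\|L_jz\|\le\|z\|$ on $G_j$, and put $\Gamma(z,z')=\langle z,z'\rangle-\langle L_1z,L_2z'\rangle$. Then $K$ is a finite union of polyhedral cones $K'$ such that $\Gamma\ge0$ on $(K'\cap G_1)\times(K'\cap G_2)$.*

We argue by induction on $\dim K$. The case $K=\{0\}$ is trivial.

Suppose first that $\Gamma(z,z)>0$ for all non-zero $z\in G_1\cap G_2$. The pairs of unit vectors in $G_1\times G_2$ with $\Gamma\le0$ form a compact set that misses the diagonal. So any subdivision of $K$ into sufficiently narrow cones works.

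Otherwise, $\Gamma(z_0,z_0)\le0$ for some non-zero $z_0\in G_1\cap G_2$. Equality in the Cauchy–Schwarz inequality gives $L_1z_0=L_2z_0=:y_0$ and $\|y_0\|=\|z_0\|$. For $z\in G_j$, the function

$$t\mapsto\|z_0+tz\|^2-\|y_0+tL_jz\|^2$$

is non-negative for $t\ge0$ and vanishes at $0$. Its derivative at $0$ is therefore non-negative. Thus

$$\Gamma(z,z_0)\ge0\quad(z\in G_1),\qquad\Gamma(z_0,z')\ge0\quad(z'\in G_2).\tag{2}$$

Since $K$ is pointed, we can subtract from any of its points a largest possible multiple of $z_0$, and we then land on a proper face. So $K$ is the union of the cones $K_0+\mathbb R_{\ge0}z_0$, where $K_0$ ranges over the proper faces of $K$.

Apply the induction hypothesis to each $K_0$ with its faces $K_0\cap G_j$. For each resulting cone $K_0'$, put $K'=K_0'+\mathbb R_{\ge0}z_0$. As $G_j$ is a face of $K$ containing $z_0$, we have $K'\cap G_j=(K_0'\cap G_j)+\mathbb R_{\ge0}z_0$. The required inequality follows from (2) and bilinearity. ∎

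### A.3 Proof of the Control Lemma

Every piecewise-linear function is a difference of two maxima of linear forms. Indeed, it becomes convex after adding a large multiple of $\sum|\ell|$, where $\ell=0$ runs over the hyperplanes spanned by the walls of its fan.

It therefore suffices to treat a finite list of linear forms $\ell_1,\dots,\ell_s$, and to control $\overline{\psi_J}$ for all the functions $\psi_J=\max_{j\in J}\ell_j$ with $J\neq\emptyset$. Let $\mathcal B_0$ consist of the differences $\ell_i-\ell_j$.

Let $\mathcal H$ be the set of PSD forms $H$ with $Z+\kappa\Pi_{\mathcal B}\Rightarrow H\Rightarrow Z$. It is convex, and it contains all the forms in (1). The kernel of the average of two PSD forms is the intersection of their kernels. So if $H\in\mathcal H$ has a kernel of least dimension, it controls everything that any member of $\mathcal H$ controls. Fix such an $H$, and let $V$ be the space of linear forms that it controls.

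The member

$$Z+\kappa\Pi_{\mathcal B}=\Big(Z-\tfrac\kappa4\sum_\ell\overline\ell^{\,2}\Big)+\tfrac\kappa4\sum_\ell\overline{|\ell|}^{\,2}$$

controls the coordinates of $\overline z$ and each $\overline{|\ell|}$, because the bracket is positive definite in $\overline z$. Hence $V$ contains each $\overline{\ell_j}$, as well as $\overline{\ell^+}$ and $\overline{\ell^-}$ for $\ell\in\mathcal B$.

We show that $\overline{\psi_J}\in V$ by induction on $|J|$. The case $|J|=1$ has just been settled. Otherwise take distinct $i,j\in J$, and put

$$\ell=\ell_i-\ell_j,\qquad h=\psi_{J\setminus\{j\}}-\psi_{J\setminus\{i\}} .$$

Then $h^+\le\ell^+$, $h^-\le\ell^-$ and $\psi_J=\psi_{J\setminus\{i\}}+h^+$. Write

$$a=\overline{\ell^+},\qquad b=\overline{\ell^-},\qquad\alpha=\overline{h^+},\qquad\beta=\overline{h^-} .$$

These four forms, and also $a-\alpha$ and $b-\beta$, have non-negative coefficients. We know that $a,b\in V$, and $\alpha-\beta\in V$ by the induction hypothesis. We must show that $\alpha\in V$.

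The form $H_0=\frac12H+\frac12(Z+\frac\kappa2\Pi_{\mathcal B})$ lies in $\mathcal H$ and controls $V$. For $0<\delta\le\kappa/4$, the form $H_0+\delta ab$ also lies in $\mathcal H$, by (1) and convexity. We claim that for small $\delta>0$,

$$H_0+\delta ab\;\Rightarrow\;H_0+\delta ab-\delta(a-\alpha)\beta\;\Rightarrow\;H_0+\delta\alpha\beta\;\Rightarrow\;H_0 .$$

The three steps subtract $\delta(a-\alpha)\beta$, $\delta a(b-\beta)$ and $\delta\alpha\beta$ respectively. By Lemma 8(1), we only have to check that the two middle forms are PSD. This follows from the identities

$$-4(a-\alpha)\beta=(a-\alpha-\beta)^2-(a-\alpha+\beta)^2,\qquad 4\alpha\beta=(\alpha+\beta)^2-(\alpha-\beta)^2,$$

since $H_0$ controls $a$, $b$, $a-\alpha+\beta$ and $\alpha-\beta$.

Thus $H_0+\delta\alpha\beta\in\mathcal H$. This form is the sum of the PSD form $H_0-\frac\delta4(\alpha-\beta)^2$ and of $\frac\delta4(\alpha+\beta)^2$, so it controls $\alpha+\beta$. Hence $\alpha+\beta\in V$, and therefore $\alpha\in V$. ∎

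### A.4 Proof of Proposition 12

Let $C\colon n\to k$ and $D\colon n\to l$. We may assume that $k\ge1$, since appending a zero coordinate preserves rigidity.

*The graph of optimal solutions.* Let $S$ be the set of triples $(x,z,y)$ such that $(x,z)\in C$ and $y$ is the vector of least norm with $(x,y)\in D$. Since $[\![c]\!]\ge[\![d]\!]$, the set $S$ projects onto $C$, and $\|y\|\le\|z\|$ on $S$.

As is usual in parametric quadratic programming [3], $S$ is a finite union of polyhedral cones. Indeed, write $D=\{Ax+By\ge0\}$. A feasible $y$ is optimal iff $y=B^{\mathsf T}\nu$ for some $\nu\ge0$ supported on tight constraints. For each choice of a set of constraints required to be tight, this condition defines the projection of a polyhedral cone.

Let $T$ be the projection of $S$ to $(z,y)$. Take $\mathcal A$ from Lemma 10, and take fans for $T$ and $\mathcal A$ from Lemma 20. Let $v=(z_v,y_v)$ range over the ray generators of the fan on $T$, normalised by $\|z_v\|_\infty=1$. Let $r$ range over the distinct vectors among the $z_v$.

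*The forms $W$ and $W'$.* Introduce a variable $m_v$ for each $v$, and put

$$M_r=\sum_{z_v=r}m_v,\qquad N=\sum_rM_r^2,\qquad N_0=\sum_vm_v^2 .$$

Define $\hat Z$, $\hat Y$ and $\hat\Pi$ by the same formulas as $Z$, $Y$ and $\Pi_{\mathcal A}$, using the points $v$ and the variables $m_v$.

The entry $(v,v')$ of the symmetric matrix of $\hat Z-\hat Y$ is $\langle z_v,z_{v'}\rangle-\langle y_v,y_{v'}\rangle$. By Lemma 10, it can be negative only if $\ell(z_v)\ell(z_{v'})<0$ for some $\ell\in\mathcal A$. In that case the corresponding entry of $\hat\Pi$ is positive, and all entries of $\hat\Pi$ are non-negative. So for some $\gamma>0$ the form

$$E=\hat Z-\hat Y+\gamma\hat\Pi$$

has non-negative coefficients.

If $v\ne v'$ and $z_v=z_{v'}$, the entry $(v,v')$ of $E$ is at least $\frac12\|y_v-y_{v'}\|^2>0$. These are exactly the entries on which $N-N_0$ is supported. Hence $E-\delta(N-N_0)$ has non-negative coefficients for some $\delta>0$.

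Both $\hat Z$ and $\hat\Pi$ are forms in the $M_r$. We can therefore choose $R>0$ such that $RN+\hat Z+\gamma\hat\Pi$ is PSD. Put

$$W=RN+\hat Z+\gamma\hat\Pi+\delta N_0,\qquad W'=(R+\delta)N+\hat Y .$$

Then $W$ is positive definite, $W'$ is PSD, and $W-W'=E-\delta(N-N_0)$. This proves (1).

If $C$ is rigid, then $z$ determines $x$, and hence $y$, on $S$. So there is only one $v$ above each $r$. Then $N=N_0$ and $W'$ is positive definite. This proves (2).

*The derivation.* Assume that $W\Rightarrow W'$. Repeated use of the instance $(\alpha+\beta)^2\Rightarrow\alpha^2+\beta^2$ of Lemma 8(1) gives $N\Rightarrow N_0$. Consequently

$$(R+\delta)N+\hat Z+\gamma\hat\Pi\;\Rightarrow\;W\;\Rightarrow\;(R+\delta)N+\hat Y.\tag{3}$$

Let $\mu_v\ge0$ be the function on $T$ that is linear on each cone of its fan, equals $1$ at $v$, and vanishes on the other rays. Define $\varphi_r$ on the base in the same way. On $T$ we have

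$$(z,y)=\sum_v\mu_v\,(z_v,y_v),\qquad\ell^\pm(z)=\sum_v\mu_v\,\ell^\pm(z_v)\quad(\ell\in\mathcal A),\qquad\sum_{z_v=r}\mu_v=\varphi_r(z).\tag{4}$$

In each identity, both sides are linear on each cone and agree on the rays.

Apply Lemma 11 to the functions $\varphi_r$, and let $\mathcal B=\mathcal A\cup\mathcal B_0$. Take the sample in $S$ given by Lemma 9, and then the form $H$ given by Lemma 11.

Substitute $m_v=\overline{\mu_v}$ in (3). By (4), the forms $\hat Z,\hat Y,\hat\Pi$ become $Z,Y,\Pi_{\mathcal A}$, and $N$ becomes $\sum_r\overline{\varphi_r}^{\,2}$. Since $H$ controls every $\overline{\varphi_r}$, there is $\rho\ge\max(1,\gamma/\kappa)$ such that $\rho H-(R+\delta)N$ is PSD. Adding this form and $(\rho-1)Z$ to both ends of (3) gives the middle step of

$$2\rho\,(Z+\kappa\Pi_{\mathcal B})\;\Rightarrow\;\rho H+\rho Z+\gamma\Pi_{\mathcal A}\;\Rightarrow\;\rho H+(\rho-1)Z+Y\;\Rightarrow\;(2\rho-1)Z+Y .$$

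The first step follows from Lemma 11 and equation (1), and the last step from $H\Rightarrow Z$.

Put $\varepsilon=1/(2\rho)$. Together with Lemma 9, we obtain

$$c\;\sqsubseteq\;\langle\,(1-\varepsilon)Z+\varepsilon Y\mid\lambda\ge0,\ x=\overline x\,\rangle\;\sqsubseteq\;(1-\varepsilon)c+\varepsilon d .$$

The last inequality is Lemma 4(3), because $(\overline x,\overline z)\in C$ and $(\overline x,\overline y)\in D$ for all $\lambda\ge0$. Thus $c$ leans towards $d$, which proves part (3) of the proposition. ∎
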